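# Holomorphic forms and the relative pluricanonical stability in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective $n$-fold of general type, $n\ge3$, with $P_k(X)\ge1$. The first degree from which the pluricanonical maps are birational can be doubly exponential in $n$, even when $k=1$. We show that holomorphic $(n-1)$-forms prevent this. If these forms have no common rational first integral, the $m$-canonical map is birational for all $m\ge\binom{n+4}{2}(k+1)+2$. In general the bound is $O(n^2k)$, with a constant depending only on the number of independent first integrals. One nonzero $(n-1)$-form already gives $P_{6k+6}(X)\ge2$ in every dimension.

## Introduction

Let $X$ be a smooth complex projective $n$-fold of general type. Write $R_m=H^0(X,mK_X)$ and $P_m=\dim R_m$, and let $\phi_m$ be the $m$-canonical map. By Hacon–McKernan, Takayama and Tsuji [9, 15, 16], there is a least integer $r_n$ such that $\phi_m$ is birational for all such $X$ and all $m\ge r_n$. We study the following relative question.

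**Problem.** Given a nonzero section of $kK_X$, from which degree on is $\phi_m$ birational, and how does the answer grow with $n$?

For threefolds with $P_k\ge2$, Kollár [12] proved that $\phi_{11k+5}$ is birational. M. Chen obtained birationality for all $m\ge13k+6$ in [3], where he also raised the question in higher dimension, and later for all $m\ge5k+6$ [4]. It is now known that $r_3\le57$ [5] and that the least volume of a threefold of general type is $1/420$ [1].

Kollár's method needs two sections, and in dimension $n$ its constant involves $r_{n-1}$. Esser, Totaro and Wang [7] showed that these numbers grow at least doubly exponentially. By contrast, $\phi_3$ is birational in every dimension when holomorphic $1$-forms generically generate the cotangent bundle [10]. We prove a counterpart for forms of degree $n-1$, where no Albanese map is available.

**Definition.** A *first integral* of $X$ is a rational function $f$ with $df\wedge\eta=0$ for every $\eta\in H^0(X,\Omega_X^{n-1})$. The first integrals form a field, whose transcendence degree we denote by $c(X)$.

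This is a birational invariant, and $c(X)<n$ exactly when $h^{n-1,0}(X)>0$. The equality $c(X)=0$ says that there is no pencil on whose general member all $(n-1)$-forms vanish. It holds, for instance, if $h^{n-1,0}(X)>0$ and a minimal model has Picard number one (Lemma 1.1). It also passes to generically finite covers.

**Main Theorem.** *Let $X$ be a smooth projective $n$-fold of general type, $n\ge3$, with $h^{n-1,0}(X)>0$ and $P_k(X)\ge1$. Put*
$$c=c(X),\qquad d=n-c,\qquad \sigma=\binom{d+3}{2}(k+1).$$

*(i) We have $P_{6k+6}(X)\ge2$, and $\dim\phi_m(X)\ge d$ for some $m\le\sigma$.*

*(ii) If $c=0$, then $\phi_m$ is birational for all $m\ge\binom{n+4}{2}(k+1)+2$, and*
$$\operatorname{vol}(X)\ge\frac{2}{(n+2)!\,(k+1)^n}.$$

*(iii) If $c\ge1$, then $\phi_m$ is birational for all $m\ge(c+2)\,r_c\,(2\sigma+1)$.*

So the doubly exponential part of the bound depends on $c(X)$ and not on the dimension. Example 2.4.3 shows that a doubly exponential dependence on $c(X)$ is unavoidable. Corollary 2.4.2 treats forms of lower degree. The theorem does not bound $k$, and for $n=3$ its birationality bounds do not improve on [5] and [17]. Its interest lies in higher dimension.

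An $(n-1)$-form is a vector field with values in $K_X$. The vanishing of $H^1(2K)$ on a minimal model puts a projective structure on its leaves, so pluricanonical forms can be differentiated like modular forms. The main point is that the derivatives of a single section generate a field of large transcendence degree. For this we show that the relative canonical class of the fibration they define has degree zero against every $\eta\wedge\bar\eta$. Positivity of relative canonical classes then turns the dimension of the fibres into first integrals.

Several ingredients come from earlier work. For threefolds, Bie–Du–Yu [1] and Yu [17] use the pairing with $\eta\wedge\bar\eta$, visible divisors and the first-order bracket. The form $s^2t$ of Lemma 2.2.1 and its order along a visible divisor are Yu's polar square [17, Proposition 3.5]. Projective structures along foliations are studied in [6]. The algebraic model is Zagier's theory of Rankin–Cohen algebras [18], and Theorem 2.3.2 is an analogue of Mahler's theorem on derivatives of modular functions [14]. Part (iii) also uses Kollár's technique [12].

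## 1. Preparation

All the assertions are birational. So from now on $X$ denotes a $\mathbb Q$-factorial terminal minimal model [2], $K=K_X$, and $U$ is the smooth locus of $X$. The complement of $U$ has codimension at least three, and the sheaves $\mathcal O_X(mK)$ are Cohen–Macaulay [13, 5.18 and 5.25]. Therefore
$$H^0(U,mK)=R_m,\qquad H^1(U,mK)=H^1(X,mK).$$
Kawamata–Viehweg vanishing gives
$$H^1(U,2K)=0.\tag{1.1}$$
Let $\pi:Y\to X$ be a resolution which is an isomorphism over $U$. By Grauert–Riemenschneider vanishing, restriction induces an isomorphism
$$H^1(Y,K_Y)\cong H^1(U,K).\tag{1.2}$$

We use two positivity theorems.

**Theorem A** ([11, Theorem 1.1(ii)], with [2]). *Let $V\to B$ be a surjective morphism of smooth projective varieties with connected fibres, whose general fibre $F$ is of general type. Then $\kappa(V,K_{V/B})\ge\dim F$.*

**Theorem B** (see [8, Theorem 1.1]). *Let $(V,\Delta)$ be a smooth projective klt pair and let $g:V\to\mathbb P^1$ be surjective. If $q\Delta$ is integral, then $g_*\mathcal O_V(q(K_{V/\mathbb P^1}+\Delta))$ is nef, and hence globally generated.*

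Fix $0\ne\eta\in H^0(Y,\Omega_Y^{n-1})$. A local generator $\nu$ of $K$ on $U$ determines a regular vector field $\partial$ by
$$df\wedge\eta=\partial(f)\,\nu .$$
The product $\nu\partial$ does not depend on $\nu$. For a prime divisor $T$, put
$$\langle T\rangle_\eta=\int_T i^{(n-1)^2}\eta\wedge\bar\eta\ \ge0,$$
and extend linearly. Following [1, 17], we call $T$ *visible* if $\langle T\rangle_\eta>0$. If $z$ is a local equation of $T$, this means that $\partial z$ is a unit at the generic point of $T$.

**Lemma 1.1.** *(i) The number $\langle T\rangle_\eta$ depends only on the numerical class of $T$, and $\langle K\rangle_\eta>0$.*

*(ii) Let $\mathcal A$ be a line bundle on $U$ with a $\mathbb C$-linear sheaf map $\nabla:\mathcal A\to\mathcal A\otimes K$ such that $\nabla(fa)=f\nabla a+a\otimes(df\wedge\eta)$. Then $\langle\mathcal A\rangle_\eta=0$.*

*(iii) If $\langle L\rangle_\eta=0$, then $df\wedge\eta=0$ for every ratio $f$ of two sections of a positive multiple of $L$.*

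*Proof.* For a divisor $G$ on $Y$, the number $\langle G\rangle_\eta$ is, up to a constant, the pairing of $c_1(G)\wedge\eta\in H^1(Y,K_Y)$ with $\bar\eta$. By (1.2) it vanishes whenever $c_1(G)\wedge\eta$ restricts to zero on $U$. In particular it vanishes for exceptional divisors, so $\langle T\rangle_\eta=\langle\pi^*T\rangle_\eta$ is numerical. Writing $\pi^*K$ as an ample $\mathbb Q$-divisor plus an effective one gives $\langle K\rangle_\eta>0$.

In (ii), let $g_{ab}$ be transition functions of $\mathcal A$. Applying $\nabla$ to local generators shows that the cocycle $d\log g_{ab}\wedge\eta$ is a coboundary. Thus $c_1(\mathcal A)\wedge\eta=0$ on $U$.

In (iii), no component of a member of $|qL|$ is visible. So $\eta$ vanishes on the general level set of $f$. ∎

If $X$ has Picard number one, then (i) shows that every prime divisor is visible. Hence $c(X)=0$.

For a nonzero rational $p$-form $\beta$, we write $\operatorname{ord}_T\beta$ for the least order along $T$ of its coefficients in a local frame. We put $\operatorname{div}\beta=\sum(\operatorname{ord}_T\beta)\,T$.

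**Lemma 1.2.** *Let $f_1,\dots,f_p\in\mathbb C(X)$ be algebraically independent, and let $\beta=df_1\wedge\dots\wedge df_p$. Then $\kappa(X,K-\operatorname{div}\beta)\ge n-p$.*

*Proof.* Let $B$ be a smooth projective model of the algebraic closure of $\mathbb C(f_1,\dots,f_p)$ in $\mathbb C(X)$. Then $\beta$ is a rational top form on $B$, and the general fibre of $X\dashrightarrow B$ is of general type. After blowing up $B$, we may assume that every prime divisor $T\subset X$ dominates either $B$ or a divisor of $B$. In the second case call $T$ vertical, and let $m_T$ be its multiplicity in the pullback of that divisor.

Only finitely many $m_T$ exceed $1$, and we may assume that the images of these $T$ have simple normal crossings. Kawamata's covering trick gives a finite cover $B'\to B$, with $B'$ smooth, whose ramification indices over the image of each $T$ are divisible by $m_T$. Let $h:X'\to X$ be the normalization of $X$ in the field $\mathbb C(X)\otimes_{\mathbb C(B)}\mathbb C(B')$.

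By Abhyankar's lemma, $X'\dashrightarrow B'$ is smooth at the generic point of every prime divisor. Thus $K_{X'}-\operatorname{div}_{X'}\beta$ is the push-forward of $K_{Y'/B'}$, where $Y'$ resolves $X'$ and this map. By Theorem A its Iitaka dimension is at least $n-p$.

The map $h$ ramifies only over vertical divisors. At a general point of such a divisor, $\beta$ is a unit times $z_1^a\,dz_1\wedge\dots\wedge dz_p$ in suitable analytic coordinates. Under ramification of index $e$ along $z_1=0$, the orders of $\beta$ and of a rational $n$-form both change by the rule $a\mapsto ea+e-1$. Hence
$$K_{X'}-\operatorname{div}_{X'}\beta=h^*(K-\operatorname{div}\beta).$$
Finite pullback preserves Iitaka dimension, so the lemma follows. ∎

We say that a rational function has *level $a$* if it is the ratio of two elements of $R_a$. The next two lemmas are standard in method. We prove them to fix the constants.

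**Lemma 1.3.** *Let $f_1,\dots,f_n$ be algebraically independent functions of levels $a_1,\dots,a_n$. Then $\phi_m$ is birational for all $m\ge2+\sum a_i+\max a_i$, and $K^n\ge2/\prod a_i$.*

*Proof.* Take a resolution $\mu:V\to X$ on which the $f_i$ define a morphism $f:V\to(\mathbb P^1)^n$. Let $M_i$ be a general fibre of $f_i$. Then $a_i\mu^*K\sim_{\mathbb Q}M_i+Z_i$ with $Z_i\ge0$. We may assume that the $Z_i$ and the exceptional divisors have simple normal crossing support. Since $\mu^*K$ and the $M_i$ are nef and $X$ is not rational,
$$a_1\cdots a_n\,K^n\ge M_1\cdots M_n=\deg f\ge2.$$

Fix an index $j$ and put
$$N=(m-1)\mu^*K-\sum_i(M_i+Z_i)-(M_j+Z_j).$$
This divisor is nef and big. Set $L=K_V+\lceil N\rceil+\sum M_i$. As $X$ is terminal, $L+M_j\le mK_V$.

Let $x$ lie over the open set where $f$ is finite étale. The fibre $\Gamma=f^{-1}(f(x))$ is a reduced complete intersection of members of the $|M_i|$. Its Koszul complex and Kawamata–Viehweg vanishing show that $H^0(V,L)\to H^0(\Gamma,L|_\Gamma)$ is surjective. So $|L+M_j|$ separates $x$ from the other points of $\Gamma$.

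If $y\notin\Gamma$, choose $j$ with $f_j(y)\ne f_j(x)$. Multiply a section of $L$ which is nonzero at $x$ by a section of $M_j$ which vanishes at $y$ but not at $x$. Thus $\phi_m$ is injective on a dense open set. ∎

**Lemma 1.4** (Kollár's technique). *Let $f_1,\dots,f_b$, with $b<n$, be algebraically independent functions whose levels have sum at most $a$. Let $q\ge2$. Suppose that the $q$-canonical map of a component of the very general fibre of $(f_1,\dots,f_b)$ is birational. Then $\phi_m$ is birational for all $m\ge(n-b+2)\,q\,(2a+1)$.*

*Proof.* We may assume that the sum of the levels equals $a$. Choose $V$ and the $M_i$ as in Lemma 1.3. Let $V_i$ be a very general fibre of $(f_1,\dots,f_i)$, with $V_0=V$.

Apply Theorem B to $f_i$ on each component of $V_{i-1}$, taking for $q\Delta$ a general member of $|2q\sum_{l>i}M_l|$. It shows that the restriction map
$$H^0\Big(V_{i-1},\,q\big(K_{V_{i-1}}+2\sum_{l\ge i}M_l\big)\Big)\longrightarrow H^0\Big(V_i,\,q\big(K_{V_i}+2\sum_{l>i}M_l\big)\Big)$$
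is surjective. So every section of $qK_{V_b}$ lifts to a section of $q(K_V+2\sum M_l)$.

These lifts lie in $R_{q(2a+1)}$. Hence we can complete $f_1,\dots,f_b$ to a transcendence basis by $n-b$ functions of level $q(2a+1)$. Now apply Lemma 1.3, noting that $2+a\le q(2a+1)$. ∎

## 2. Proof of the main theorem

### 2.1. The projective structure

Fix $\eta\ne0$. To an open set of $U$ with a generator $\nu$ of $K$, attach the graded algebra $\mathcal O[\nu^{\pm1},\tau]$, where $\nu$ and the new variable $\tau$ have weight one. Glue these algebras by
$$\nu'=g\nu,\qquad \tau'=\tau+\frac{\partial g}{g}\,\nu .$$
The cocycle condition holds because $\nu\partial$ is independent of the generator. We obtain a smooth variety $W\to U$ with fibres $\mathbb C^*\times\mathbb C$. It carries the vector fields
$$H=\nu\frac{\partial}{\partial\nu}+\tau\frac{\partial}{\partial\tau},\qquad \delta=\frac{\partial}{\partial\tau}.$$
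The rational functions of weight $j$ on $W$ killed by $\delta$ are the rational sections of $jK$. The regular ones form $R_j$.

**Proposition 2.1.1.** *There is a regular vector field $D$ on $W$ such that, in every chart,*
$$Df=\nu\,\partial f\quad(f\in\mathcal O),\qquad D\nu=\tau\nu,\qquad D\tau=\tfrac12\tau^2+q_\nu\nu^2$$
*with $q_\nu\in\mathcal O$. It satisfies $[H,D]=D$ and $[\delta,D]=H$.*

*Proof.* Define $D_\nu$ on a chart by these formulas with $q_\nu=0$. Let $\nu'=g\nu$ and $h=\partial g/g$. Direct computation gives
$$D_\nu\nu'=\tau'\nu',\qquad D_\nu\tau'=\tfrac12\tau'^2+(\partial h-\tfrac12h^2)\nu^2 .$$
So $D_\nu-D_{\nu'}=(\partial h-\tfrac12h^2)\nu^2\,\delta$. The coefficients of $\delta$ form a $1$-cocycle with values in $2K$, which is a coboundary by (1.1). Hence there are $q_\nu$ such that the fields $D_\nu+q_\nu\nu^2\delta$ glue. The two commutation relations can be checked on $f$, $\nu$ and $\tau$. ∎

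### 2.2. Differentiating one section

Fix $0\ne s\in R_k$. For a rational section $w$ of $jK$, put
$$\theta=\frac{Ds}{s},\qquad t=\theta^2-2k\,D\theta,\qquad \nabla w=Dw-\frac jk\,\theta w.\tag{2.1}$$
From $[\delta,D]=H$ we get $\delta\theta=k$, $\delta D\theta=\theta$ and $\delta Dw=jw$. So $\delta t=\delta\nabla w=0$. Thus $t$ is a rational section of $2K$, and $\nabla$ is a derivation of weight one on rational pluricanonical forms, with $\nabla s=0$. We write $t_\eta$ and $\nabla_\eta$ when $\eta$ varies.

Call a rational section $w$ of $jK$ *moderate* if $s^jw\in R_{j(k+1)}$. Products of moderate forms are moderate. The ratio of two moderate forms of weight $j$ has level $j(k+1)$.

**Lemma 2.2.1.** *(i) The form $t$ is moderate, and $\nabla$ takes moderate forms to moderate forms.*

*(ii) We have $t\ne0$, and the function $g=(\nabla t)^2/t^3$ satisfies $dg\wedge\eta\ne0$.*

*Proof.* (i) The form $s^2t=(2k+1)(Ds)^2-2k\,sD^2s$ is regular. If $u=s^jw$ is regular, so is
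$$s^{j+1}\nabla w=s\nabla u=sDu-\frac{j(k+1)}{k}\,uDs.$$

(ii) Let $T=\{z=0\}$ be a visible divisor along which $s$ has order $\ell>0$. Such a divisor exists by Lemma 1.1(i). The leading term of $\theta$ along $T$ is $\ell(\partial z)\nu/z$. Therefore the leading term of $t$ is
$$\ell(\ell+2k)\,(\partial z)^2\nu^2/z^2 .$$
So $t\ne0$, and $t$ has a pole along every visible zero of $s$.

On the other hand $\langle\operatorname{div}t\rangle_\eta=2\langle K\rangle_\eta>0$. Hence $t$ has a zero of some order $\ell'>0$ along a visible divisor $T'$. By the previous paragraph, $s$ is a unit along $T'$, so $\theta$ is regular there. It follows that $\nabla t$ has order exactly $\ell'-1$ along $T'$. Thus $g$ has a pole of order $\ell'+2$ along a visible divisor, and so $\partial g\ne0$. ∎

### 2.3. The field generated by the derivatives

Let $\eta$ run through a basis of $H^0(Y,\Omega_Y^{n-1})$, keeping $s$ fixed. Let $\mathbb F$ be the subfield of the fraction field of $\bigoplus R_m$ generated by all the forms
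$$\nabla_{\eta_1}\cdots\nabla_{\eta_l}\,t_{\eta_0}\qquad(l\ge0).\tag{2.2}$$
It is stable under every $\nabla_\eta$. Choose a transcendence basis $f_1,\dots,f_p$ of $\mathbb F\cap\mathbb C(X)$, and put $\beta=df_1\wedge\dots\wedge df_p$.

If $w\in\mathbb F$ has weight $j$, then $w^2/t_\eta^{\,j}$ has weight zero. So $f_1,\dots,f_p,t_\eta$ is a transcendence basis of $\mathbb F$.

**Proposition 2.3.1.** *For every $\eta$ in the basis, $\langle K-\operatorname{div}\beta\rangle_\eta=0$.*

*Proof.* We work on the variety $W$ attached to $\eta$. By (2.1), the field $\mathbb F(\theta)$ is stable under $D$. It is algebraic over $\mathbb C(f_1,\dots,f_p,t,\theta)$. Therefore the Lie derivative along $D$ of
$$\tilde\beta=\beta\wedge\frac{dt}{t}\wedge d\theta$$
is a rational multiple of $\tilde\beta$.

In a chart, put $\alpha=\iota_\partial\beta$. This form is nonzero, because the function $g$ of Lemma 2.2.1 is algebraic over $\mathbb C(f_1,\dots,f_p)$ and $\partial g\ne0$. From $\delta\theta=k$, $\delta t=0$ and $Ht=2t$ we get
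$$\iota_H\iota_\delta\tilde\beta=\pm2k\,\beta,\qquad \iota_D\iota_H\iota_\delta\tilde\beta=\pm2k\,\nu\alpha.\tag{2.3}$$
Since $[D,H]=-D$ and $[D,\delta]=-H$, the operator $\mathcal L_D$ commutes with $\iota_D\iota_H\iota_\delta$.

*Step 1. We have $\operatorname{ord}_T\alpha=\operatorname{ord}_T\beta$ for every visible divisor $T$.*

Let $z$ be a local equation of $T$. Write $\tilde\beta=z^r\tilde\beta_0$, where $\tilde\beta_0$ is regular and nonzero at the generic point of the preimage of $T$ in $W$. The form $\mathcal L_D\tilde\beta_0$ is regular there and proportional to $\tilde\beta_0$. So it equals $u\tilde\beta_0$ with $u$ regular.

The regular form $\gamma=\iota_D\iota_H\iota_\delta\tilde\beta_0$ then satisfies $\mathcal L_D\gamma=u\gamma$. Suppose that $\gamma$ had order $\ell>0$. As $Dz=\nu\,\partial z$ is a unit, $\mathcal L_D\gamma$ would have order $\ell-1$, which is impossible. So $\gamma$ has order zero, and (2.3) gives $\operatorname{ord}_T\alpha=r$.

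Contraction with a regular vector field does not lower the order. Hence (2.3) also gives $r\le\operatorname{ord}_T\beta\le\operatorname{ord}_T\alpha$, which proves the claim.

*Step 2. We have $\langle\operatorname{div}\alpha\rangle_\eta=\langle K\rangle_\eta$.*

Let $\mathcal A\subset\Omega_U^{p-1}$ be the saturated rank one subsheaf generated by $\alpha$. It is a line bundle, and it does not depend on $\nu$. By (2.3), $\mathcal L_D(\nu\alpha)$ is proportional to $\alpha$. Since $\iota_\partial\alpha=0$, we have $\mathcal L_D\alpha=\nu\,\iota_\partial d\alpha$. So $\iota_\partial d\alpha$ is proportional to $\alpha$.

By saturation, $a\mapsto\iota_\partial da\otimes\nu$ therefore defines a map $\mathcal A\to\mathcal A\otimes K$. It is independent of $\nu$. It satisfies the Leibniz rule of Lemma 1.1(ii), because $\iota_\partial a=0$. Thus $\langle\mathcal A\rangle_\eta=0$. The local forms $\alpha\otimes\nu$ glue to a rational section of $\mathcal A\otimes K$ with divisor $\operatorname{div}\alpha$, which proves the claim.

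Only visible divisors contribute to $\langle\ \rangle_\eta$, so the two steps give $\langle\operatorname{div}\beta\rangle_\eta=\langle K\rangle_\eta$. ∎

**Theorem 2.3.2.** *The field $\mathbb F$ has transcendence degree at least $d+1$.*

*Proof.* By Lemma 1.2, the ratios of sections of multiples of $K-\operatorname{div}\beta$ generate a field of transcendence degree at least $n-p$. By Proposition 2.3.1 and Lemma 1.1(iii), all these ratios are first integrals. So $c\ge n-p$, that is, $p\ge d$. ∎

**Corollary 2.3.3.** *There are algebraically independent functions $g_1,\dots,g_d$ such that $g_1$ has level $6(k+1)$ and, for $i\ge2$, $g_i$ has level at most $(i+2)(k+1)$. The sum of these levels is at most $\sigma$.*

*Proof.* Let $\mathbb F_j$ be the field generated by the forms (2.2) of weight at most $j$. Suppose that $\mathbb F_{j+1}$ is algebraic over $\mathbb F_j$. Then every $\nabla_\eta$ preserves the algebraic closure of $\mathbb F_j$ in $\mathbb F$, so $\mathbb F$ itself is algebraic over $\mathbb F_j$. Thus the transcendence degree of $\mathbb F_j$ increases strictly until it reaches that of $\mathbb F$.

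Since $\mathbb F_2\ne\mathbb C$, Theorem 2.3.2 gives
$$\operatorname{tr.deg}\mathbb F_{i+2}\ge i+1\qquad(0\le i\le d).$$
Fix $\eta$, and put $w_0=t_\eta$ and $w_1=\nabla_\eta t_\eta$. These are algebraically independent by Lemma 2.2.1(ii). For $2\le i\le d$, choose a form $w_i$ of type (2.2), of weight $j_i\le i+2$, which is transcendental over $\mathbb C(w_0,\dots,w_{i-1})$.

As $j_i\ge2$, we can write $j_i=2a_i+3b_i$ with integers $a_i,b_i\ge0$. Set
$$g_1=\frac{w_1^2}{w_0^3},\qquad g_i=\frac{w_i}{w_0^{a_i}w_1^{b_i}}\quad(2\le i\le d).$$
All the $w_i$ are algebraic over $\mathbb C(w_0,g_1,\dots,g_d)$, so the $g_i$ are algebraically independent. They have the stated levels by Lemma 2.2.1(i). Finally,
$$6+\sum_{i=2}^d(i+2)=\binom{d+3}{2}.\qquad∎$$

### 2.4. Conclusion

*Proof of the Main Theorem.* (i) The function $g_1$ is nonconstant and has level $6k+6$, so $P_{6k+6}\ge2$. Let $m\le\sigma$ be the sum of the levels of the $g_i$. Over a common denominator, all the $g_i$ have level $m$. Hence $\dim\phi_m(X)\ge d$.

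(ii) Here $d=n$. As $n\ge3$, each level is at most $(n+3)(k+1)$. The product of the levels is at most $(n+2)!\,(k+1)^n$. Both claims now follow from Lemma 1.3 and the identity $\binom{n+3}{2}+(n+3)=\binom{n+4}{2}$.

(iii) The components of the very general fibre of $(g_1,\dots,g_d)$ are $c$-folds of general type. Apply Lemma 1.4 with $b=d$, $a=\sigma$ and $q=r_c$. ∎

In [3], the *relative pluricanonical stability* is $\mu_s(X)=k_s/k_0$. Here $k_0$ is the least $k$ with $P_k\ge2$, and $k_s$ is the least degree from which all the $\phi_m$ are birational. Taking $k=k_0$ in part (ii) gives the following.

**Corollary 2.4.1.** *If $n\ge3$ and $c(X)=0$, then $\mu_s(X)\le(n+3)(n+4)+2$.*

Forms of lower degree also give a polynomial bound, provided that there are more sections to start from.

**Corollary 2.4.2.** *Let $X$ be a smooth projective $n$-fold of general type, let $2\le p\le n-2$, and put $b=n-p-1$. Suppose that $\dim\phi_k(X)\ge b$. Suppose also that, for every $p$-dimensional subvariety through a very general point, some holomorphic $p$-form on $X$ has nonzero restriction to it. Then $\phi_m$ is birational for all*
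$$m\ge(p+3)(2bk+1)\left(\binom{p+5}{2}(k+1)+2\right).$$

*Proof.* Choose $b$ algebraically independent functions of level $k$. Let $F$ be a component of their very general fibre on a resolution. It is a $(p+1)$-fold of general type with $P_k(F)\ge1$.

The level sets of a nonconstant first integral of $F$ would contradict the hypothesis, so $c(F)=0$. Apply part (ii) of the Main Theorem to $F$, and then Lemma 1.4. ∎

**Example 2.4.3.** The following hypersurfaces, in the style of [7], show that the hypothesis on forms is needed. Let $s_0=2,\ s_1=3,\ s_2=7,\dots$ be Sylvester's sequence, and put $L=s_0\cdots s_{j-1}$ with $j\ge2$. Then $\sum_{i<j}1/s_i=1-1/L$ and $L\ge2^{2^{j-1}}$.

Let $Z$ be the $2j$-dimensional hypersurface
$$y^2+\sum_{i<j}\big(u_i^{4s_i}+v_i^{4s_i}\big)+z^{4L}=0,$$
where $y,u_i,v_i,z$ have weights $2L,\ L/s_i,\ L/s_i,\ 1$. It is quasi-smooth, and $K_Z=\mathcal O_Z(1)$.

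Suppose that $e^{2\pi ia/4L}$, with $0<a<4L$, fixes a nonzero point of the cone over $Z$. Then two of the exponents divide $a$, so $a\ge4$. The age of this element is
$$a-\frac a{4L}-\Big\lfloor\frac a2\Big\rfloor-2\sum_{i<j}\Big\lfloor\frac a{4s_i}\Big\rfloor\ \ge\ a-\frac a{4L}-\frac a2-2\Big(\frac a4-1\Big)>1 .$$
So $Z$ is terminal by the Reid–Tai criterion. It has Picard number one and $P_1(Z)=1$. But $\phi_m$ is not birational for $m<2L$, since $y$ does not occur in these degrees.

Let $C$ be a curve of genus two. The product $Z\times C$ has $P_1>0$, a nonzero holomorphic form of degree $2j$, and $c(Z\times C)=2j$. Its map $\phi_m$ is again not birational for $m<2L$. Hence the constant in part (iii) must be at least doubly exponential in $c$.

## 3. Open problems

**3.1.** The Main Theorem gives no bound for the first $k$ with $P_k>0$. When $c(X)=0$, is this $k$ at most singly exponential in $n$? Part (ii) would then give an absolute bound of the same kind.

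**3.2.** Can the hypothesis on $\dim\phi_k(X)$ in Corollary 2.4.2 be replaced by $P_k(X)\ge1$?

**3.3.** It is expected that $r_3=27$, the value attained by $X_{46}\subset\mathbb P(4,5,6,7,23)$. We have not proved this. For the volume, the last cases to be settled had $\chi(\mathcal O_X)\in\{2,3\}$ [1], and such threefolds carry holomorphic $2$-forms. Can the vector field $D$ of Proposition 2.1.1 be used to prove that $\phi_m$ is birational on them for all $m\ge27$?
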